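\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Pseudoconvex involutive structures]{On the integrability of pseudoconvex involutive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of first integrals for smooth involutive structures of hypersurface type that need not be CR and whose Levi form may be degenerate. We prove that a pseudoconvex structure is locally integrable wherever its Levi form has rank at least three. Rank two is enough if the Levi form does not vanish on the real directions of the structure. No finite type condition is imposed. If the Levi form is definite on the real directions and there are at least two of them, we classify the germs, without any pseudoconvexity, by germs of complex manifolds with boundary. Finally, a closed strongly pseudoconvex manifold of this kind is shown to fiber over a compact complex orbifold with boundary and to have enough global solutions to embed its characteristic set.
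\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold of dimension $m+n$ and let $\V\subset\C TM$ be an involutive structure of rank $n$, i.e.\ a smooth subbundle closed under Lie brackets. A \emph{solution} is a smooth function annihilated by $\V$, and $\V$ is \emph{locally integrable} at $p$ if it has $m$ solutions near $p$ with independent differentials. To decide when this happens is the basic existence problem of the theory (cf.\ \cite{Tr2}, \cite{BCH}). Denote by $T'$ the annihilator of $\V$ and put
$$T^0_p=T'_p\cap T_p^*M,\qquad R_p=\V_p\cap T_pM.$$
Where $T^0_p=0$, the structure is always locally integrable \cite{Ni1}. The other points form the \emph{characteristic set} $\Sigma$. We say that $\V$ is of \emph{hypersurface type} at $p$ if $\dim T^0_p=1$. The space $R_p$ of \emph{real directions} then has dimension $r=n-m+1$, and $\V_p$ carries a Hermitian form $\LL_p$, the Levi form, defined up to a real factor. If $\LL_p$ is definite, $\V$ is called \emph{strongly pseudoconvex} at $p$.

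For CR structures, i.e.\ for $r=0$, strong pseudoconvexity implies local integrability when $n\ge3$, by the work of Kuranishi, Akahori and Webster \cite{Ku}, \cite{Ak1}, \cite{We}. At the opposite end, $m=1$, one finds the Mizohata structures. For these the same statement is due to Hounie and Malagutti \cite{HM}; see also the classification of Meziani \cite{Me}. Akahori \cite{Ak2} has treated the two classes in a common framework by Kuranishi's method. For $n=1$ the statement fails, by the examples of Nirenberg \cite{Ni2}.

Our subject is the weakly pseudoconvex case. For CR structures, Catlin \cite{Ca1}, \cite{Ca2} proved that a smooth pseudoconvex structure of hypersurface type is locally integrable wherever the Levi form has at least three positive eigenvalues. To our knowledge, the corresponding problem for $r>0$ has remained open. It has a feature that is absent from CR geometry: solutions are constant on the leaves of a real foliation of $M\setminus\Sigma$, and a degenerate Levi form says little about the shape of these leaves. In particular, semidefiniteness of the Levi form along $\Sigma$ is too weak an assumption. This is seen from the following instance of a construction of Nirenberg and Treves \cite{Ni2}, \cite{Tr1}.

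\begin{Exa}
On $\R_x\times\R^n_t$, $n\ge3$, put $w=x+i(t_1^2+\dots+t_{n-1}^2-t_n^4)$. Let $D_j\Subset\{\Im w<0\}$ be discs with disjoint closures, centered on the imaginary axis and converging to $0$. Let $0\le\mu<1$ be a smooth function on $\C$ that is positive exactly on $\bigcup D_j$. Let $T'$ be spanned by $dw+\mu(w)\,d\bar w$ for $t_n\ge0$ and by $dw$ for $t_n\le0$. Then $\Sigma=\{t=0\}$, and the Levi form is semidefinite of rank $n-1$ there.

Let $h$ be a solution near $0$. Near two small points with $w=0$ and $\pm t_n>0$, we can write $h=h_\pm(w)$, where $h_-$ is holomorphic and $\partial_{\bar w}h_+=\mu\,\partial_wh_+$. The fibers of $w$ over $\Im w>0$ are connected, so $h_+=h_-$ there, and hence outside the discs. Stokes' formula gives $\int_{D_j}\mu\,\partial_wh_+=0$ for large $j$. Therefore $\partial_wh_+(0)=0$ and $dh(0)=0$.
\end{Exa}

The appropriate notion comes from the classical device of complexifying the real directions (cf.\ \cite{Tr2}). Let $t=(t_1,\dots,t_k)$ be real functions near $p$ whose differentials are independent on $R_p$. The \emph{tube} $\V^t$ is the involutive structure on $M\times\R^k_y$ whose annihilator is spanned by $T'$ and the forms $d(t_j+iy_j)$. For $k=r$ it is a CR structure of hypersurface type.

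\begin{Def}\label{psc}
Let $\V$ be of hypersurface type at $p$. We call $\V$ \emph{pseudoconvex near $p$} if, for some $t=(t_1,\dots,t_r)$ as above, the CR structure $\V^t$ is pseudoconvex near $(p,0)$.
\end{Def}

For $r=0$ this is the usual notion, and strong pseudoconvexity at $p$ implies it for every choice of $t$. Our main result reads as follows.

\begin{Thm}\label{main}
Let $\V$ be a smooth involutive structure that is pseudoconvex near $p$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\LL_p$ has rank at least $3$;
\item[(ii)] $\LL_p$ has rank at least $2$ and does not vanish identically on $R_p$.
\end{enumerate}
Then $\V$ is locally integrable at $p$.
\end{Thm}

This covers every strongly pseudoconvex structure of rank $n\ge2$ that is not CR, where it overlaps with \cite{HM}, \cite{Me} and \cite{Ak2}. Its main point is that the remaining eigenvalues may vanish to any order, even identically. Levi rank one is not sufficient, as the products of Nirenberg's examples with $\C^k$ show. The only case of rank at least two that we do not decide is that of a form of rank two vanishing on $R_p$. It contains the embedding problem for strongly pseudoconvex CR manifolds of dimension five. The next theorem reduces this case, too, to a question on CR structures.

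\begin{Thm}\label{descent}
Let $\V$ be pseudoconvex near $p$, let $\LL_p\neq0$, and let $t$ be as in Definition~\ref{psc}. Then $\V$ is locally integrable at $p$ if and only if $\V^t$ is locally integrable at $(p,0)$.
\end{Thm}

Much more can be said if $r\ge1$ and $\LL_p$ is definite on $R_p$. We then call $p$ a \emph{fold point}. Let $\HH=\{(x,s)\in\R^{2m-1}\times\R: s\ge0\}$. By a \emph{complex structure on $\HH$} we mean a germ at $0$ of a formally integrable almost complex structure that is smooth up to the boundary. It need not have holomorphic coordinates at boundary points \cite{Hi}. Consider the map
$$\pi\colon\R^{2m-1}\times\R^r\to\HH,\qquad \pi(x,t)=(x,|t|^2).$$

\begin{Thm}\label{fold}
Let $p$ be a fold point and let $r\ge2$. Then there are coordinates $(x,t)$ centered at $p$ and a complex structure $J$ on $\HH$ such that $T'=\pi^*\Lambda^{1,0}_J$. Every $J$ occurs. Two such germs with the same $r$ are isomorphic if and only if the corresponding germs $(\HH,J)$ are isomorphic.
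\end{Thm}

Our last result is global. It is a counterpart of Boutet de Monvel's embedding theorem \cite{BdM}, and it holds also when $\dim\Sigma=3$. For earlier work on compact manifolds see \cite{Ho}, \cite{HJ2}.

\begin{Thm}\label{global}
Let $M$ be compact, connected and without boundary, and let $n>m$. Assume that $\Sigma\ne\emptyset$ and that $\V$ is strongly pseudoconvex at each point of $\Sigma$. Then:
\begin{enumerate}
\item[(i)] all leaves of the real foliation of $M\setminus\Sigma$ are compact with finite holonomy, and those with trivial holonomy are spheres;
\item[(ii)] collapsing each leaf to a point gives a compact complex orbifold $X$ of dimension $m$ with smooth strongly pseudoconvex boundary $\Sigma$, and $T'$ is the pull-back of $\Lambda^{1,0}X$;
\item[(iii)] there are global solutions $F_1,\dots,F_N$ that embed $\Sigma$ in $\C^N$ and whose differentials span $T'$ near $\Sigma$;
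\item[(iv)] if $m\ge2$, then $\Sigma$ is connected and every smooth CR function on $\Sigma$ extends to a unique solution on $M$.
\end{enumerate}
\end{Thm}

Theorem~\ref{fold} is proved in Section 2, where we show that the leaves near a fold point are spheres shrinking to the points of $\Sigma$. For $r\ge3$ this rests on the simple connectivity of the model leaves. That idea is used for Mizohata structures in \cite{HM}, and for CR orbits near an elliptic complex point in \cite{DTZ}. For $r=2$ we use unique continuation instead. For $r=1$ we obtain two complex manifolds glued along their boundary, as Sj\"ostrand \cite{Sj} did in the plane. In Section 3 we prove an equivariant form of the Newlander--Nirenberg theorem with boundary of \cite{Ca1}, \cite{HJ1}. It yields Theorems~\ref{descent} and~\ref{main} in Section 4. In Section 5 we adapt Grauert's solution of the Levi problem \cite{Gr} to the space of leaves and deduce Theorem~\ref{global}.

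\section{Local analysis at fold points.}

Throughout, smooth means $C^\infty$, and \emph{flat} means vanishing to infinite order. The Levi form associated with $\theta\in T^0_q$ is
$$\LL_\theta(L,L')=\frac1{2i}\,\theta\big([L,\bar L']\big),$$
where $L,L'$ are sections of $\V$. Since $\V_q+\bar\V_q$ is the annihilator of $T^0_q$, we have $\dim R_q=n-m+\dim T^0_q$. Outside $\Sigma$ the spaces $R_q$ are tangent to a foliation, the \emph{real foliation} of $\V$.

\subsection{The characteristic manifold.}
Let $\V$ be of hypersurface type at $p$. Take a frame $\omega_1,\dots,\omega_m$ of $T'$ such that $\theta=\omega_m(p)$ is real. The $2m-1$ forms $\Re\omega_j$, $\Im\omega_j$ ($j<m$) and $\Re\omega_m$ are independent near $p$. Let $X_1,\dots,X_r$ be a frame of their common kernel and put $b_j=\Im\omega_m(X_j)$. Then $\Sigma=\{b_1=\dots=b_r=0\}$, and the $X_j$ span $R_q$ at the points $q\in\Sigma$.

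Choose a complex vector field $\xi$, real at $p$, with $\omega_j(\xi)=\delta_{jm}$. The fields $L_j=X_j-ib_j\xi$ are sections of $\V$. At $p$ we have
\begin{align*}
0=\theta([L_j,L_k])&=\theta([X_j,X_k])-i(X_jb_k-X_kb_j),\\
\theta([L_j,\bar L_k])&=\theta([X_j,X_k])+i(X_jb_k+X_kb_j).
\end{align*}
Separating real and imaginary parts in the first line, we see that the Levi form is real and symmetric on $R_p$, and that
\begin{equation}\label{levi}
\LL_\theta(X_j,X_k)=X_jb_k(p).
\end{equation}

Suppose now that $p$ is a fold point. By \eqref{levi}, $\Sigma$ is a submanifold of codimension $r$ near $p$, and $T_qM=T_q\Sigma\oplus R_q$. Hence $\V_\Sigma=\V\cap\C T\Sigma$ is a complement of $\C R_q$ in $\V_q$. It is a CR structure of rank $m-1$ on the $(2m-1)$-manifold $\Sigma$, and its Levi form is the restriction of that of $\V$.

\subsection{A formal normal form.}
We do not know that $\Sigma$ is embeddable, so we cannot use formal first integrals along $\Sigma$. We map $M$ instead into an almost complex manifold containing $\Sigma$.

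\begin{Lem}\label{formal}
Let $p$ be a fold point. There are coordinates $(x,t)$ centered at $p$, with $\Sigma=\{t=0\}$, and an almost complex structure $J$ near $0\in\R^{2m}$, such that $(\pi^*\eta)|_\V$ is flat along $\Sigma$ for every $(1,0)$-form $\eta$.
\end{Lem}

\begin{proof}
Start with coordinates in which $\Sigma=\{t=0\}$ and $R_q$ is spanned by the $\partial_{t_j}$ for $q\in\Sigma$. Let $A_1,\dots,A_{m-1}$ be a frame of $\V_\Sigma$, and let $\xi$ be a real field on $\Sigma$ transversal to $\V_\Sigma\oplus\bar\V_\Sigma$. On $\Sigma\times\R_s$ put $B_0=\partial_s+i\xi$. By Borel's lemma there are fields $B_j$ whose Taylor series in $s$ are $\exp(-is\operatorname{ad}\xi)A_j$. Then $[B_0,B_j]$ is flat on $s=0$. Since $\exp(-is\operatorname{ad}\xi)$ is induced by a formal automorphism of the algebra of functions, $[B_j,B_k]$ is a combination of $B_1,\dots,B_{m-1}$ up to a flat field. Let $J$ be the almost complex structure with $(0,1)$-fields $B_0,\dots,B_{m-1}$. A frame of $(1,0)$-forms, written as a column $\eta$, satisfies
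\begin{equation}\label{str}
d\eta=\Gamma\wedge\eta+\kappa,
\end{equation}
where $\Gamma$ is a matrix of $1$-forms and $\kappa$ is flat on $s=0$.

Take a frame $L_1,\dots,L_n$ of $\V$ with $L_j=\partial_{t_j}$ on $\Sigma$ for $j\le r$. For a map $\Phi\colon M\to\Sigma\times\R$ with $\Phi(x,0)=(x,0)$, put $e_a=(\Phi^*\eta)(L_a)$. For $\Phi(x,t)=(x,0)$ all $e_a$ are $O(|t|)$. Suppose that all $e_a$ are $O(|t|^\nu)$ for some $\nu\ge1$, and let $e_a^\nu$ be their parts of degree $\nu$ in $t$. From \eqref{str} and the involutivity of $\V$ we get
\begin{equation}\label{comp}
L_ae_b-L_be_a=O(|t|^\nu).
\end{equation}
Thus $\partial_{t_j}e_k^\nu=\partial_{t_k}e_j^\nu$ for $j,k\le r$. So $e_j^\nu=\partial_{t_j}h$, where $h(x,t)$ is a homogeneous polynomial of degree $\nu+1$ in $t$. Let $v(x,t)\in\R^{2m}$ be the real vector with $\eta_{(x,0)}(v)=h$, and replace $\Phi$ by $\Phi-v$. All $e_a$ remain $O(|t|^\nu)$, and now $e_j=O(|t|^{\nu+1})$ for $j\le r$. Applying \eqref{comp} again, we find $\partial_{t_j}e_a^\nu=0$ for all $j\le r$ and all $a$. Hence all $e_a$ are $O(|t|^{\nu+1})$. By induction and Borel's lemma we obtain a map
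$$\Phi=\big(x+O(|t|^2),\,\sigma\big),\qquad\sigma=O(|t|^2),$$
for which all $e_a$ are flat.

The form $\eta_0=ds\circ J+i\,ds$ is of type $(1,0)$. Up to a flat form, $\Phi^*\eta_0$ is a section of $T'$. It is real and nonzero at $p$, and its imaginary part is $d\sigma$. Using this section as $\omega_m$ in \eqref{levi}, we see that the Hessian of $\sigma$ in $t$ is the Levi form on $R_p$, hence definite. After replacing $s$ by $-s$ we may assume that it is positive. Take the first component of $\Phi$ as the new variable $x$. The Morse lemma with parameters then gives coordinates in which $\Phi=\pi$.
\end{proof}

\subsection{Foliation by spheres.}

\begin{Pro}\label{normal}
Let $p$ be a fold point. In suitable coordinates $(x,t)$ centered at $p$, the following holds:
\begin{enumerate}
\item[(i)] if $r=1$, there are complex structures $J_\pm$ on $\HH$, agreeing to infinite order on $s=0$, such that $T'=\pi^*\Lambda^{1,0}_{J_\pm}$ for $\pm t\ge0$;
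\item[(ii)] if $r\ge2$, there is a complex structure $J$ on $\HH$ with $T'=\pi^*\Lambda^{1,0}_J$.
\end{enumerate}
\end{Pro}

\begin{proof}
We use the coordinates of Lemma~\ref{formal}. The components of $\pi^*\eta$ are independent near $p$, because a nonzero $(1,0)$-form does not vanish on a real hyperplane. Hence $T'$ has a frame $\omega=\pi^*\eta+\beta$ with $\beta$ flat along $\Sigma$.

Let $W$ be a small ball around $0$ in $\R^{2m}$. Pull back $\beta$ by the map $(x,s,u)\mapsto(x,\sqrt s\,u)$, where $s>0$ and $u\in S^{r-1}$, and extend the result by zero to $s\le0$. By flatness we obtain a smooth form $\tilde\beta$ on $W\times S^{r-1}$. Put $\tilde\omega=\eta+\tilde\beta$. If $W$ is small, the restriction of $\tilde\omega$ to $W\times\{u\}$ is a frame of $(1,0)$-forms of an almost complex structure $J_u$. This structure is independent of $u$ for $s\le0$. It is formally integrable for $s\ge0$, since $T'$ generates a differential ideal. This proves (i).

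Let $r\ge2$. The real vectors annihilated by $\tilde\omega$ form a distribution complementary to $TW$. For $s>0$ it is tangent to the real foliation of $\V$, and for $s\le0$ to the spheres $\{w\}\times S^{r-1}$. It therefore defines a smooth foliation with the compact leaf $\{0\}\times S^{r-1}$. Transport along the leaves from $W\times\{u\}$ to $W\times\{u'\}$ is the identity for $s\le0$. It carries $J_u$ to $J_{u'}$, because the flow of a real section of $\V$ preserves $T'$.

We claim that the leaf $\{0\}\times S^{r-1}$ has trivial holonomy. This is clear for $r\ge3$. Fix $u_0$ and write $J$ for $J_{u_0}$ from now on. For $r=2$ the holonomy is generated by a $J$-holomorphic germ $h$ that equals the identity for $s\le0$. The difference $v=h-\mathrm{id}$ satisfies
$$Dv:=dv\circ J-J\circ dv=\big(J(h)-J\big)\circ dh=Cv,$$
where $C$ is a smooth bundle map. In a Hermitian metric the symbol of $D$ satisfies $|\sigma_D(\zeta)v|^2=2|\zeta|^2|v|^2$. So the principal part of $D^*D$ is twice the scalar Laplacian, and $|\Delta v|\le\mathrm{const}\,(|v|+|dv|)$. Since $v$ vanishes on an open set, Aronszajn's unique continuation theorem \cite{Ar} gives $v=0$. The claim follows.

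By the local Reeb stability theorem (cf.\ \cite{MM}) there are a smaller ball $W'$ and a smooth map $G\colon W'\times S^{r-1}\to W$ that is constant on the leaves and satisfies $G(\cdot,u_0)=\mathrm{id}$. Then $G^*\Lambda_J^{1,0}$ is spanned by $\tilde\omega$, and $G(w,u)=w$ for $s\le0$. Consequently
$$\pi'(x,t)=G\big(x,|t|^2,t/|t|\big)$$
differs from $\pi$ by a smooth map that is flat along $\Sigma$, and $T'=\pi'^*\Lambda^{1,0}_J$. Write $\pi'=(x',(1+e)|t|^2)$, where $e$ is smooth and flat. The required coordinates are $(x',\sqrt{1+e}\;t)$.
\end{proof}

\begin{Rem}\label{sign}
In these coordinates $T^0$ is spanned along $\Sigma$ by $\theta=\pi^*(2i\,\partial s)$. By \eqref{levi}, $\LL_\theta$ is positive definite on the real directions. For $L\in\V_\Sigma$ we have $\LL_\theta(L,L)=-\partial\db s(\bar L,L)$. Thus, if the Levi form of $\V$ is semidefinite along $\Sigma$, then $\HH$ has pseudoconvex boundary with respect to $J$, or to both $J_\pm$.
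\end{Rem}

\begin{proof}[Proof of Theorem~\ref{fold}]
The first assertion is Proposition~\ref{normal}(ii). For any $J$, the bundle $\pi^*\Lambda^{1,0}_J$ defines an involutive structure, and the origin is a fold point by \eqref{levi}.

An isomorphism $\phi$ between two germs preserves the real foliation, so $\pi\circ\phi$ is invariant under rotations in $t$. By Whitney's theorem on even functions, $\pi\circ\phi=\psi\circ\pi$ with $\psi$ smooth on $\HH$. The same applies to $\phi^{-1}$. Hence $\psi$ is a diffeomorphism, and it is holomorphic because $\pi$ is a submersion outside $\Sigma$. Conversely, an isomorphism of germs of $\HH$ has the form $(x,s)\mapsto(x',as)$ with $a>0$ smooth. It lifts to $(x,t)\mapsto(x'\circ\pi,\sqrt{a\circ\pi}\;t)$.
\end{proof}

\section{On invariant holomorphic functions at a pseudoconvex boundary.}

In this section $\HH$ is the half-space $\{s\ge0\}$ in $\R^{2N}$.

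\begin{Thm}\label{NN}
Let $J$ be a complex structure on $\HH$ with pseudoconvex boundary. Let $Y_1,\dots,Y_k$, $0\le k<N$, be commuting smooth real vector fields near $0$ in $\HH$ such that:
\begin{enumerate}
\item[(i)] they are tangent to the boundary and preserve $J$;
\item[(ii)] they are linearly independent over $\C$ in $(T_0\HH,J)$.
\end{enumerate}
Then there are $N-k$ holomorphic functions near $0$, smooth up to the boundary and annihilated by all $Y_j$, whose differentials are independent at $0$.
\end{Thm}

For $k=0$ this is Catlin's theorem \cite{Ca1}. We follow his approach by scaling and Kohn's weighted estimates \cite{Ko}. The difference is that we close up the orbits of the $Y_j$ to tori, which allows us to average. Since we need uniform constants, we include the estimates.

\subsection{Construction of the domains.}
Choose coordinates $(a,y)\in\R^{2N-k}\times\R^k$ in which $Y_j=\partial_{y_j}$ and $\HH=\{s\ge0\}$, where $s$ is one of the coordinates $a$. The matrix of $J$ depends only on $a$. Put $J_\delta(a)=J(\delta a)$ and let $y$ range over the torus $\R^k/\Z^k$. Over a fixed bounded set of values of $a$ and for small $\delta>0$, the structure $J_\delta$ is locally isomorphic to $J$ by a dilation. It is invariant under the torus, and $J_\delta=J_0+O(\delta)$ with all derivatives.

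By (ii) there are $J_0$-linear coordinates $(\zeta,\tau)\in\C^{N-k}\times\C^k$ on $\R^{2N}$ with $Y_j\zeta=0$ and $Y_j\tau_l=i\delta_{jl}$. The function
$$\varphi=|\zeta|^2+|\Re\tau|^2$$
is a positive definite quadratic form in $a$. It is strictly plurisubharmonic for $J_\delta$ if $\delta$ is small. We use the K\"ahler metric $i\partial\db\varphi$; here and below $\partial$ and $\db$ refer to $J_\delta$.

Fix a smooth convex function $\chi\ge0$ on $\R$ that vanishes exactly on $(-\infty,1]$. For small $\eps\ge0$ put
$$\rho_\eps=-s+\chi(\varphi)+\eps(1+\varphi),\qquad D_\eps=\{\rho_\eps<0\},\qquad D=D_0.$$
As a function of $a$, $\rho_\eps$ is convex, tends to $+\infty$ at infinity, and is negative somewhere. So the $D_\eps$ form a smooth family of products of a bounded convex domain and the torus. For $\eps>0$ they are relatively compact in $D$ and exhaust it. Moreover $\bar D$ contains a neighbourhood of the origin in $\{s\ge0\}$.

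\begin{Lem}
There is $\delta_0>0$ such that $D_\eps$ is strongly pseudoconvex for $J_\delta$ whenever $\delta\le\delta_0$ and $\eps>0$ is small.
\end{Lem}

\begin{proof}
The coefficients of $\partial\db s$ are $O(\delta)$ in the $C^1$ norm, and $-\partial\db s$ is nonnegative on $\ker\partial s$ when $s=0$. Hence, for unit $(1,0)$-vectors $L$,
$$-\partial\db s(L,\bar L)\ge-C\delta\,(s+|Ls|).$$
Put $\mu=\chi'(\varphi)+\eps>0$. On $\partial D_\eps$ we have $s\le(1+\varphi)\mu$, because $\chi(\varphi)\le\varphi\chi'(\varphi)$. If $L\rho_\eps=0$, we also have $|Ls|=\mu|L\varphi|$. Therefore $\partial\db\rho_\eps(L,\bar L)\ge\mu\,(c-C'\delta)$, with $c,C'>0$ independent of $\eps$ and $\delta$.
\end{proof}

\subsection{Uniform estimates.}
We denote by $\|\cdot\|_l$ the norm of the $L^2$ Sobolev space $W^l$.

\begin{Lem}\label{est}
For every $l$ there is a constant $C_l$, independent of $\delta\le\delta_0$, with the following property. For every $g\in C^\infty(\bar D)$ there is a $J_\delta$-holomorphic function $h\in W^l(D)$ such that
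$$\|g-h\|_j\le C_l\,\|\db g\|_j,\qquad 0\le j\le l.$$
\end{Lem}

\begin{proof}
It suffices to prove this on $D_\eps$, $\eps>0$, with constants independent of $\eps$ and $\delta$; the lemma then follows by Montel's theorem. The structures, metrics and defining functions are uniformly bounded with all derivatives and uniformly nondegenerate. Thus all constants below are uniform. We write $C$ for constants that may depend on $l$ but not on the parameter $\lambda\ge1$.

We use the weight $e^{-\lambda\varphi}$ and conjugate back to the unweighted space. The pair $(\db,\db^*_\lambda)$ on $(0,1)$-forms becomes
$$P=e^{-\lambda\varphi/2}(\db,\db_\lambda^*)\,e^{\lambda\varphi/2}=P_0+\lambda P_1,$$
where $P_0$ is of first order with injective symbol and $P_1$ is of order zero. Let $\mathcal D$ be the space of smooth $(0,1)$-forms on $\bar D_\eps$ whose normal component vanishes on the boundary. The Morrey--Kohn--H\"ormander formula gives, for $\lambda\ge\lambda_0$,
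\begin{equation}\label{basic}
\lambda\|w\|^2\le C\|Pw\|^2,\qquad w\in\mathcal D.
\end{equation}
Put $f=e^{-\lambda\varphi/2}\db g$. On a strongly pseudoconvex domain the $\db$-Neumann problem is regular up to the boundary \cite{FK}, and by \eqref{basic} there are no harmonic forms. So there are $v\in\mathcal D$ and $u\in C^\infty(\bar D_\eps)$ with
$$(Pv,Pw)=(f,w)\quad(w\in\mathcal D),\qquad Pv=(0,u),\qquad \db u+\tfrac\lambda2\,u\,\db\varphi=f.$$
The function $h=g-e^{\lambda\varphi/2}u$ is holomorphic. It remains to find $\lambda_0\le\lambda_1\le\cdots$ such that
\begin{equation}\label{goal}
\|u\|_l+\|v\|_l\le C_{l,\lambda}\|f\|_l\qquad\text{for }\lambda\ge\lambda_l.
\end{equation}
For $l=0$ this follows from \eqref{basic}. We proceed by induction, with the commutator argument of \cite{KN}.

Take unitary connections on the bundles of forms such that the line spanned by $\db\rho_\eps$ is parallel near the boundary. Take finitely many real vector fields that generate all fields tangent to the boundary. Let $A$ run over the products of at most $l$ covariant derivatives along these fields. Both $A$ and $A^*$ preserve $\mathcal D$. Put
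$$\tn{w}=\max_A\|Aw\|,\qquad K=\max_A\|PAv\|,\qquad E=\|v\|_l+\lambda\|v\|_{l-1}.$$
We have $\|[P,A]v\|\le CE$, and hence $\tn{u}\le K+CE$. Next,
$$\|PAv\|^2=([P,A]v,PAv)+(Pv,[A^*,P]Av)+(Af,Av).$$
The operator $[A^*,P_0]A$ has order at most $2l$, and each of its terms contains at most one nontangential derivative. The operator $[A^*,P_1]A$ is tangential of order at most $2l-1$. Moving up to $l$ tangential derivatives to the left, we bound the middle term by $C\tn{u}E$. Thus $K^2\le C(K+E+\|f\|_l)E$, so that $K\le C(E+\|f\|_l)$. Together with \eqref{basic} this gives
\begin{equation}\label{tang}
\sqrt\lambda\,\tn{v}+\tn{u}\le C\big(\|v\|_l+\lambda\|v\|_{l-1}+\|f\|_l\big).
\end{equation}
The boundary is noncharacteristic for $P_0$, and for $\db$ on functions. Solving for the normal derivatives, we obtain
\begin{align*}
\|v\|_l&\le C\big(\tn{v}+\|u\|_{l-1}+\lambda\|v\|_{l-1}\big),\\
\|u\|_l&\le C\big(\tn{u}+\|f\|_{l-1}+\lambda\|u\|_{l-1}\big).
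\end{align*}
By \eqref{tang} and the induction hypothesis, $\|v\|_l\le C\lambda^{-1/2}\|v\|_l+C_{l,\lambda}\|f\|_l$. For large $\lambda$ the first term on the right is absorbed. The estimate for $u$ then follows from \eqref{tang}, and \eqref{goal} is proved.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{NN}.}
Fix $l>N+2$, so that $W^{l-1}(D)\subset C^1(\bar D)$. Since $\db\zeta_\nu=O(\delta)$, Lemma~\ref{est} gives a holomorphic $h_l\in W^l$ with $\|h_l-\zeta_\nu\|_l=O(\delta)$.

Suppose that a holomorphic $h_j\in W^j$ has been found. If $g\in C^\infty(\bar D)$ is close to $h_j$ in $W^j$, then $\|\db g\|_{j-1}$ is small. Applying Lemma~\ref{est} to such a $g$, we get a holomorphic $h_{j+1}\in W^{j+1}$ with $\|h_{j+1}-h_j\|_{j-1}\le2^{-j}\delta$. The limit $h$ of the $h_j$ is holomorphic and smooth on $\bar D$, and $h-\zeta_\nu=O(\delta)$ in $C^1(\bar D)$.

The function $\zeta_\nu$ is invariant under the torus. So the average of $h$ over the torus has the same properties and is independent of $y$. For small $\delta$, the $N-k$ averages have independent differentials at $0$. Undoing the dilation, we obtain the required functions. \qed

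\section{On the existence of local first integrals.}

We first record the elementary properties of a tube $\V^t$, $t=(t_1,\dots,t_k)$. It is spanned by the fields
$$L^t=L+i\sum_j(Lt_j)\,\partial_{y_j},$$
where $L$ runs over the sections of $\V$. These fields commute with the $\partial_{y_j}$. The solutions of $\V$ are the solutions of $\V^t$ that do not depend on $y$. If $\V$ is locally integrable, so is $\V^t$, since we can add the solutions $t_j+iy_j$. The real directions of $\V^t$ at $(p,0)$ form the space $R_p\cap\ker dt$, so $\V^t$ is again of hypersurface type. Finally, a characteristic covector of $\V$ pulls back to one of $\V^t$, and the two Levi forms correspond under $L\mapsto L^t$.

We shall use Lewy's extension theorem in the following form (cf.\ \cite{Bo}, \cite{BER}). If the Levi form of a smooth hypersurface $\{\rho=0\}\subset\C^N$ has a positive eigenvalue at a point, then every germ of a smooth CR function at that point extends holomorphically to the side $\{\rho<0\}$, smoothly up to the boundary.

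\begin{proof}[Proof of Theorem~\ref{descent}]
One implication has just been noted. Suppose that $\V^t$ is locally integrable. Then $n+1=m+r$ CR functions $z_l$ embed a neighbourhood of $(p,0)$ as a hypersurface $S\subset\C^{n+1}$. Let $\Omega$ be its pseudoconvex side. The functions $a_{jl}=\partial_{y_j}z_l$ and $\tau_j=t_j+iy_j$ are CR. As $\LL_p\ne0$, they extend holomorphically to $\Omega$ near the given point, smoothly up to $S$. Put
$$Y_j=\sum_l\big(a_{jl}\,\partial_{z_l}+\bar a_{jl}\,\partial_{\bar z_l}\big),\qquad j=1,\dots,r.$$
These fields preserve the complex structure and coincide with $\partial_{y_j}$ on $S$. They commute, because the functions $[Y_j,Y_k]z_l$ are holomorphic and vanish on $S$. They are independent over $\C$, because $d\tau_k(Y_j)=i\delta_{jk}$ on $S$.

Theorem~\ref{NN} gives $m$ holomorphic functions on $\Omega$, smooth up to $S$ and annihilated by the $Y_j$, with independent differentials. Their restrictions to $S$ still have independent differentials. They are CR and independent of $y$, so they are solutions of $\V$.
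\end{proof}

\begin{Pro}\label{foldint}
Let $p$ be a fold point at which the Levi form has rank at least $2$. Suppose that the Levi form is semidefinite at all characteristic points near $p$. Then $\V$ is locally integrable at $p$.
\end{Pro}

\begin{proof}
By Remark~\ref{sign} and Theorem~\ref{NN} with $k=0$, the complex structures of Proposition~\ref{normal} have holomorphic coordinates that are smooth up to the boundary. If $r\ge2$, it is enough to compose these coordinates with $\pi$.

Let $r=1$, and let $Z_+$ be coordinates for $J_+$. A semidefinite form of rank at least $2$ does not vanish on a hyperplane. Hence the Levi form of $\Sigma=\partial\HH$ has a positive eigenvalue at $p$. By Lewy's theorem, applied in coordinates for $J_-$, the CR map $Z_+|_{\partial\HH}$ extends to a $J_-$-holomorphic map $Z_-$, smooth on $\HH$ near $0$.

The difference $Z_+-Z_-$ vanishes on $s=0$. Since $J_+-J_-$ is flat, this difference is annihilated, up to a flat function, by a $(0,1)$-field transversal to $s=0$. It is therefore flat. So the map equal to $Z_\pm\circ\pi$ for $\pm t\ge0$ is smooth. Its components are solutions, and their differentials are independent at $p$.
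\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t$ be as in Definition~\ref{psc}. By Theorem~\ref{descent} it suffices to show that $\V^t$ is locally integrable. In case (i) this is Catlin's theorem for pseudoconvex CR structures with three positive Levi eigenvalues, quoted in the introduction.

In case (ii) we make a real linear change of $t$, which does not affect the isomorphism class of $\V^t$. We can arrange that $t=(t',t'')$, where $R_p\cap\ker dt''$ is a nonzero subspace on which $\LL_p$ is definite. Then $(p,0)$ is a fold point of $\V^{t''}$, and the Levi form there has rank at least $2$. The tube of $\V^{t''}$ with respect to $t'$ is the pseudoconvex structure $\V^t$. Hence the Levi form of $\V^{t''}$ is semidefinite at all nearby characteristic points. By Proposition~\ref{foldint}, $\V^{t''}$ is locally integrable, and so is its tube $\V^t$.
\end{proof}

\section{Global consequences of strong pseudoconvexity.}

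We now make the assumptions of Theorem~\ref{global}. Every point of $\Sigma$ is then a fold point with $r\ge2$.

\subsection{A collar in the space of leaves.}
By Theorem~\ref{fold}, $\Sigma$ has a neighbourhood $U$ that is a union of points of $\Sigma$ and of spherical leaves. Each of these has a basis of saturated neighbourhoods. So the quotient $Y$ is Hausdorff and the projection $\pi\colon U\to Y$ is proper. The proof of Theorem~\ref{fold} shows that the local quotients glue smoothly. Thus $Y$ is a complex manifold with smooth compact boundary $\Sigma$, which is strongly pseudoconvex by Remark~\ref{sign}.

After shrinking $U$, we can choose a strictly plurisubharmonic defining function $\rho\colon Y\to(-2,0]$ that is proper and has no critical points. We regard it as a function on $M$, equal to $-2$ outside $U$. For $-2<c<0$ put $\Omega_c=\{\rho<c\}\subset M$. This set is diffeomorphic to $M\setminus\Sigma$, and hence is connected.

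By \cite{Ni1}, $M\setminus\Sigma$ is covered by \emph{boxes} $\Delta\times(0,1)^{r-1}$, where $\Delta\subset\C^m$ is a polydisc and the solutions are locally the holomorphic functions of the first variable. Let $\OO$ be the sheaf of solutions. On a box it is the inverse image of the structure sheaf of $\Delta$, so its first cohomology vanishes there.

\subsection{A finiteness lemma.}
Let $\Omega\subset M\setminus\Sigma$ be a saturated open set. Solutions are locally constant on a leaf $L\subset\Omega$, so there is a map $H^1(\Omega,\OO)\to H^1(L,\C)$. We call its values \emph{periods}. Let $H^1_0(\Omega)$ be the space of classes whose periods vanish on all leaves in $\Omega\cap U$. For $r\ge3$ this is no restriction.

A class in $H^1_0(\Omega)$ vanishes on every set $\pi^{-1}(B)\subset\Omega$ with $B$ open and Stein. Indeed, over a small polydisc $\Delta\subset B$ we have
$$H^1(\Delta\times S^{r-1},\OO)=\OO_Y(\Delta)\otimes H^1(S^{r-1},\C),$$
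so the class vanishes there. On $\pi^{-1}(B)$ it therefore comes from $H^1(B,\OO_Y)=0$.

\begin{Lem}\label{finite}
The space $H^1_0(\Omega_c)$ is finite dimensional.
\end{Lem}

\begin{proof}
We use Grauert's bumping method. Take smooth functions $\chi_1,\dots,\chi_\nu\ge0$, with compact supports in interior coordinate balls $B_j$ of $Y$, whose sum is positive on $\{\rho=c\}$. For small $\eps>0$ put
$$\Omega^j=\{\rho-\eps(\chi_1+\dots+\chi_j)<c\}.$$
Then $\Omega^j$ is the union of $\Omega^{j-1}$ and $\Omega^j\cap\pi^{-1}(B_j)$. The intersection of these two sets is the preimage of a Stein open set. By the Mayer--Vietoris sequence, each class in $H^1_0(\Omega^{j-1})$ can be glued with the zero class to a class in $H^1_0(\Omega^j)$. So every class in $H^1_0(\Omega_c)$ extends to $\Omega^\nu\Supset\Omega_c$.

Cover $\bar\Omega_c$ by finitely many boxes $V_i$, each relatively compact in a box $V_i'\subset\Omega^\nu$. Let $\mathcal Z$ be the space of $1$-cocycles of the covering $(V_i\cap\Omega_c)$ whose classes lie in $H_0^1(\Omega_c)$. Let $\mathcal Z'$ be the space of cocycles of $(V_i')$ that restrict to elements of $\mathcal Z$. Both are Fr\'echet spaces, because periods are finite sums of values of a cocycle.

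An extended class vanishes on each $V_i'$. Hence every class in $H_0^1(\Omega_c)$ is represented by the restriction of an element of $\mathcal Z'$. It follows that $\mathcal Z$ is the sum of the image of $\mathcal Z'$ and the space of coboundaries. The restriction $\mathcal Z'\to\mathcal Z$ is compact by Montel's theorem. By the theorem of L.~Schwartz on compact perturbations of surjections, the coboundaries have finite codimension in $\mathcal Z$.
\end{proof}

\begin{Lem}\label{rank}
There are solutions $g_0,\dots,g_m$ on $\Omega_{-1}$ whose differentials span $T'$ on a dense open subset.
\end{Lem}

\begin{proof}
Take holomorphic coordinates $z_1,\dots,z_m$ centered at a point $b\in Y$ with $\rho(b)=-1$, and put $z_0=1$. Let $f$ be the Levi polynomial of $\rho$ at $b$. In a small ball $B$ we have $\rho\ge-1+\gamma|z|^2$ on $\{f=0\}$, with $\gamma>0$. If $c>-1$ is close to $-1$, the set
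$$S=\pi^{-1}(B\cap\{f=0\})\cap\Omega_c$$
is therefore closed in $\Omega_c$ and disjoint from $\Omega_{-1}$.

Cover $\Omega_c$ by the saturated sets $\Omega_c\cap\pi^{-1}(B)$ and $\Omega_c\setminus S$. The functions $z_jf^{-\nu}$ on their intersection define classes in $H^1_0(\Omega_c)$. By Lemma~\ref{finite} there is a polynomial $Q$ of degree $d\ge2$ such that the classes of $z_jQ(1/f)$ vanish for $j=0,\dots,m$. We obtain solutions $g_j$ on $\Omega_c\setminus S$ for which $g_j-z_jQ(1/f)$ is holomorphic near $b$.

Then $g_j/g_0=z_j+O(f^d)$, so these quotients are coordinates near $b$. Thus the $dg_j$ span $T'$ at some point of $\Omega_{-1}$. The set where they fail to do so is analytic in each box, and $\Omega_{-1}$ is connected. Hence this set is nowhere dense.
\end{proof}

\subsection{Proof of Theorem~\ref{global}.}
The leaves outside the compact saturated set $K=\bar\Omega_{-3/2}$ are spheres without holonomy. Cover $K$ by finitely many boxes, each relatively compact in a larger box contained in $\Omega_{-1}$. Let $\mathcal T$ be the disjoint union of their polydiscs, whose points we identify with plaques. The map $g=(g_0,\dots,g_m)$ of Lemma~\ref{rank} is holomorphic near the closure of $\mathcal T$. By Gabrielov's theorem (cf.\ \cite{BM}), the fibers of an analytic map on a relatively compact semianalytic set have a bounded number of connected components. So there is $\nu_0$ such that no fiber of $g|_{\mathcal T}$ contains more than $\nu_0$ points at which $g$ is an immersion.

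Let $a\in\mathcal T$ belong to a leaf $L\subset K$. Let $h_1,\dots,h_\nu$ be distinct holonomy germs at $a$ with values in $\mathcal T$. They are biholomorphic and satisfy $g\circ h_i=g$. For a general point $a'$ near $a$, the points $h_i(a')$ are distinct, and $g$ is an immersion at each of them. Hence $\nu\le\nu_0$. It follows that $L$ is covered by at most $\nu_0$ plaques, each relatively compact in $L$, and that its holonomy group has order at most $\nu_0$.

Thus all leaves are compact with finite holonomy. By the local Reeb stability theorem, each has a basis of saturated neighbourhoods whose spaces of leaves are quotients of a transversal by the holonomy group. This gives the orbifold $X$ of (ii). The leaves with nontrivial holonomy form a nowhere dense analytic subset of the interior of $X$. Over its complement, which is connected, the quotient map is a fiber bundle. Its fibers near $\Sigma$ are spheres, and (i) follows.

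The interior of $X$ is a normal complex space, smooth near the boundary. A resolution of singularities $\tilde X$ is a compact connected complex manifold with smooth strongly pseudoconvex boundary $\Sigma$, and it has the same holomorphic functions as $X$. Such a manifold is the closure of a domain in a larger complex manifold \cite{Oh}, \cite{He}. Apply Grauert's theorem \cite{Gr} to a slightly larger domain. It gives a holomorphic map to some $\C^N$ that is an embedding near $\Sigma$. The pull-back of this map to $M$ proves (iii).

If $m\ge2$, the theorem of Kohn and Rossi \cite{KR} shows that $\partial\tilde X$ is connected and that its smooth CR functions extend to holomorphic functions, smooth on $\tilde X$. These pull back to solutions on $M$. Conversely, every solution on $M$ descends to $X$, so it is determined by its values on $\Sigma$ by the maximum principle. This proves (iv). \qed

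\begin{Rem}
Let $X$ be a compact connected complex manifold with smooth strongly pseudoconvex boundary and defining function $\rho\le0$. Then
$$M=\{(w,t)\in X\times\R^r:\ \rho(w)+|t|^2=0\},\qquad r\ge2,$$
with the pull-back of $\Lambda^{1,0}X$, satisfies the assumptions of Theorem~\ref{global}. So the CR manifolds that occur as $\Sigma$ in that theorem are exactly the boundaries of such $X$. In particular, Rossi's nonembeddable structures on $S^3$ \cite{Ro} do not occur. Being real-analytic, they do occur as characteristic sets of strongly pseudoconvex structures on noncompact manifolds.
\end{Rem}

\end{document}
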